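\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Planning with heterogeneous patience:\\ polynomial time or undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents who share a planner often discount the future at different rates, and these rates may depend on the state. We classify exact planning in finite Markov decision processes with this feature. Fix any finite set of rational discount vectors. If the agents can be ranked by patience in the same way under all of these vectors, an optimal policy can be computed in polynomial time. For every other set, it is undecidable whether a given action is optimal. We also settle the general case of the achievability problem of Chatterjee, Forejt and Wojtczak, which asks whether some lottery over policies gives each agent a prescribed payoff. It is decidable when patience can be ranked, and undecidable for two agents whose ranking is reversed at a single state. Finally, if two constant discount factors are part of the input, recognizing an optimal action is EXPTIME-complete.
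\end{abstract}

\section{Introduction}

The parties to a long-run arrangement seldom have the same rate of time preference, and their rates need not be constant. Patience may vary with consumption \citep{Uzawa,LS}, or with the risk that a party leaves the arrangement. In a Markov decision process, this means that each agent $i$ has a discount factor $\beta_i(s)$ at each state $s$. There are then two basic computational questions. The \emph{planning problem} asks for a policy that maximizes a weighted sum of the agents' payoffs. The \emph{achievability problem} asks whether some policy, possibly randomized, gives every agent a prescribed payoff.

Both questions are known to be decidable in two special cases. If the discount factor depends on the state but not on the agent, they reduce to linear programming. If it depends on the agent but not on the state, optimal policies are eventually stationary \citep{FS94} and achievability is decidable \citep{CFW}. \cite{CFW} also formulate the model in which the factor depends on both, but they treat it only for deterministic transitions and pure policies. To our knowledge, the decidability of the general model has remained open.

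In this paper, we show that one condition determines the complexity of planning. Call a set $\Delta$ of discount vectors \emph{ordered} if the agents can be numbered so that $\beta_1\ge\dots\ge\beta_k$ for every $\beta\in\Delta$. For each fixed finite $\Delta$, the planning problem is solvable in polynomial time if $\Delta$ is ordered, and is undecidable otherwise (Corollary~\ref{cor:dich}). The negative half holds for an arbitrarily small reversal of patience, and for arbitrary rational discount factors.

For achievability, we prove decidability whenever $\Delta$ is ordered (Theorem~\ref{thm:ach}). This covers both of the special cases above. The general problem is undecidable (Theorem~\ref{thm:achund}), already for one fixed process with two agents. In that process the first agent discounts at a constant rate and is the more patient one at all states but one.

The polynomial bound needs $\Delta$ to be fixed. With two agents whose constant discount factors are part of the input, recognizing an optimal action is EXPTIME-complete (Theorem~\ref{thm:exp}). Hence the weighted discounted criterion of \cite{FS94} has no polynomial-time exact algorithm.

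All proofs treat the vector of welfare weights as a state variable. If patience is ordered, relative weights move in one direction only, and a less patient agent eventually does no more than break ties. If patience is reversed somewhere, a relative weight can first rise to an arbitrary level and then fall. The Bellman equation can simulate a machine during the fall, and the rise gives the simulation unlimited time.

Section~\ref{sec:ex} presents two examples and Section~\ref{sec:form} defines the model. Section~\ref{sec:ord} treats ordered patience and Section~\ref{sec:neg} contains the lower bounds. All proofs are in Appendix~\ref{app}.

\subsubsection*{Related Literature}

Using welfare weights as state variables goes back to \cite{LS}; \cite{MM} develop the method for Lagrange multipliers in general. With a common discount factor, achievability is a linear program \citep{CMH}.

For constant, agent-specific factors, \cite{FS94} give a finite algorithm for the planning problem and \cite{FS95} treat constraints. \cite{Bahmani} obtain efficient algorithms under assumptions on the spacing of the factors. Theorem~\ref{thm:exp} shows that some such assumption is necessary. Our positive results build on the lexicographic tail policies of \cite{FS94}. The new difficulty is that, with state-dependent factors, the tail need not be reached by any fixed date.

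The simulation of Turing machines by piecewise linear maps is due to \cite{KCG} and \cite{SS}. \cite{BKNPP} prove that optimal finite-horizon policies are EXPTIME-hard to compute. They remove subtractions from a computation by adding a common offset to all values, and we use a version of this idea in Lemma~\ref{lem:sim}. The array in Lemma~\ref{lem:array} is a trellis automaton in the sense of \cite{CGS}. \cite{JO} use such automata to prove undecidability for systems with conjunction and disjunction over the integers.

Hardness of exact questions is known for neighbouring models. \cite{PB} reduce open problems on linear recurrences to problems about processes with counters. \cite{RS} prove NP-hardness for processes whose transition law is one of two candidates; there a likelihood ratio plays the role of our relative weight. The recent preprint \cite{Robust} proves that an exact threshold problem is undecidable for discounted robust processes with static uncertainty. These papers do not consider agent-specific discounting.

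\section{Two examples}\label{sec:ex}

Both examples have two agents with discount factors $1/2$ and $1/4$, and the planner maximizes $U_1+xU_2$. The first shows why memory and lotteries are needed. The second shows how a value function can perform an exact arithmetic test.

\subsection{Sharing a good over time}

In each period, the planner gives one unit of a good to one of the agents. At date $t$ the relative weight of agent 2 is $x2^{-t}$. It is therefore optimal to serve agent 2 while $x2^{-t}>1$, and agent 1 from then on. Switching at date $T$ gives the payoffs
\[
\Big(2^{1-T},\ \tfrac43(1-4^{-T})\Big),\qquad T=0,1,2,\dots
\]
The Pareto frontier has infinitely many vertices, but each of these policies needs only finite memory. The payoff vector $(3/2,1/2)$ is achieved by a fair lottery between $T=0$ and $T=1$. No deterministic policy achieves it: serving agent 2 at date 0 gives $U_1\le1$, and serving agent 1 gives $U_2\le1/3$.

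\subsection{Recognizing powers of two}

Now the planner can wait, which pays nothing, or stop, which pays $(2,-1)$ once. The value is
\[
V(x)=\sup_{t\ge0}\,2^{-t}\big(2-x2^{-t}\big).
\]
For $y>0$ we have $2-y\le1/y$, with equality only at $y=1$. Hence $V(x)\le1/x$, with equality if and only if $x\in\{1,2,4,\dots\}$.

If some states divide the relative weight by 2 and others by 3, a weight $2^i3^j$ stores two counters. As long as the weight can only fall, each initial weight gives rise to a finite computation. A single state at which it rises lets the value depend on infinitely many such computations.

\section{A general formulation}\label{sec:form}

\subsection{Planning and achievability}

A \emph{process} with $k$ agents consists of a finite state set $S$, an initial state $s_0$, finite nonempty action sets $A(s)$, transition probabilities $P(s'|s,a)$, rewards $r(s,a)\in\R^k$ and discount vectors $\beta(s)\in(0,1)^k$. A \emph{history} is a sequence $h=(s_0,a_0,\dots,s_t)$ whose transitions have positive probability. Its cumulative discount factors are
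\[
D_i(h)=\prod_{j<t}\beta_i(s_j).
\]
A \emph{policy} assigns a lottery over $A(s_t)$ to each history. Agent $i$ receives
\[
U_i=\E\sum_{t\ge0}D_i(h_t)\,r_i(s_t,a_t).
\]
Let $\mathcal U\subset\R^k$ be the set of payoff vectors of all policies. A \emph{finite-memory policy} is a deterministic policy implemented by a finite automaton that reads the history.

For $w\in\R^k$, let $V(s,w)$ be the maximum of $\ip wU$ when the process starts at $s$. A vector $v$ is \emph{achievable} if $u\ge v$ for some $u\in\mathcal U$. In algorithmic statements, all data are rational and written in binary.

\begin{definition}
Let $\Delta\subset(\Q\cap(0,1))^k$ be finite and nonempty. A \emph{$\Delta$-process} is a process with $\beta(s)\in\Delta$ for all $s$. The set $\Delta$ is \emph{ordered} if, after renumbering the agents, $\beta_1\ge\dots\ge\beta_k$ for all $\beta\in\Delta$. A process is ordered if its set of discount vectors is.
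\end{definition}

The relation ``$\beta_i\ge\beta_j$ for all $\beta\in\Delta$'' is transitive. So $\Delta$ fails to be ordered exactly when it contains a \emph{reversal}: vectors $\beta,\beta'$ with $\beta_i>\beta_j$ and $\beta'_i<\beta'_j$ for some agents $i,j$.

\subsection{Weights as state variables}

Write $\odot$ for the coordinatewise product. The Bellman equation is
\begin{equation}\label{eq:bell}
V(s,w)=\max_{a\in A(s)}\Big\{\ip w{r(s,a)}+\sum_{s'}P(s'|s,a)\,V\big(s',w\odot\beta(s)\big)\Big\}.
\end{equation}
An action is \emph{optimal} at $(s,w)$ if it attains this maximum. Given initial weights $w$, an action is optimal after a history $h$ ending in $s$ if it is optimal at $(s,w\odot D(h))$. The following facts are standard.

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}
\item[(i)] $\mathcal U$ is compact and convex. A vector $v$ is achievable if and only if $\ip wv\le V(s_0,w)$ for all $w\ge0$.
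\item[(ii)] $V$ satisfies \eqref{eq:bell}. A policy maximizes $\ip wU$ if and only if it almost surely uses only optimal actions.
\item[(iii)] Fix $w$ and a set of histories that is closed under extension. Suppose that a function $J$ on this set satisfies $|J(h)|\le C\max_iD_i(h)$ for some constant $C$, and
\[
J(h)=\max_{a}\Big\{\ip{w\odot D(h)}{r(s,a)}+\sum_{s'}P(s'|s,a)J(has')\Big\},
\]
where $s$ is the last state of $h$. Then $J(h)=V(s,w\odot D(h))$.
\item[(iv)] The pairs consisting of a process and a vector that is not achievable form a recursively enumerable set.
\end{enumerate}
\end{lemma}

With two agents, we write $V(s,x)$ for $V(s,(1,x))$, where $x>0$. By homogeneity, \eqref{eq:bell} becomes
\begin{equation}\label{eq:two}
V(s,x)=\max_a\Big\{r_1(s,a)+xr_2(s,a)+\beta_1(s)\sum_{s'}P(s'|s,a)\,V\Big(s',\frac{\beta_2(s)}{\beta_1(s)}x\Big)\Big\}.
\end{equation}
By (iii), $V$ is the only solution of \eqref{eq:two} that is bounded in absolute value by a multiple of $1+x$.

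\section{Ordered patience}\label{sec:ord}

The weight vector takes infinitely many values along the histories of a process. We show that, under ordered patience, finitely many classes of histories suffice.

An \emph{unfolding} of a process is its product with a deterministic finite automaton that reads the history. It is again a process, with the same discount vectors. Each history $h$ of the original process leads to a unique state $\hat s(h)$ of the unfolding.

Multiplying $r_i$ by $w_i$, we may assume that $w=(1,\dots,1)$. For a history $h$ ending in $s$, put $V(h)=V(s,D(h))$, and define the \emph{loss} of an action by
\[
L(h,a)=V(h)-\ip{D(h)}{r(s,a)}-\sum_{s'}P(s'|s,a)V(has')\ \ge0 .
\]

\begin{lemma}\label{lem:struct}
Suppose that $\beta_1(s)\ge\dots\ge\beta_k(s)$ for all $s$, and allow real rewards. There are an unfolding, nonempty action sets $A^*(\hat s)$ and a constant $c>0$ such that, for every history $h$,
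\[
L(h,a)=0\quad\text{if }a\in A^*(\hat s(h)),\qquad L(h,a)\ge cD_k(h)\quad\text{otherwise}.
\]
For each fixed ordered $\Delta$, these objects, with $c$ rational, can be computed from a rational $\Delta$-process in polynomial time.
\end{lemma}

The lower bound on the loss drives an induction on $k$. Once $D_k/D_{k-1}$ is small, agent $k$ can only break ties among the others. Before that, the ratio takes finitely many values, so agent $k$ can be merged with agent $k-1$. The lemma gives the positive half of our classification.

\begin{theorem}\label{thm:poly}
Fix an ordered set $\Delta$. Given a $\Delta$-process and weights $w$, one can compute in polynomial time the value $V(s_0,w)$, the set of optimal actions at $s_0$, and an optimal finite-memory policy.
\end{theorem}

Lemma~\ref{lem:struct} also shows that each exposed face of $\mathcal U$ is the payoff set of another finite ordered process. This leads to finite certificates of achievability, although $\mathcal U$ need not be a polytope.

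\begin{theorem}\label{thm:ach}
In an ordered process, every point of $\mathcal U$ is the payoff of a lottery over at most $k+1$ finite-memory policies. Achievability is decidable for ordered processes, also when $k$ and the discount vectors are part of the input.
\end{theorem}

\section{Lower bounds}\label{sec:neg}

\subsection{Simulating a machine with a falling weight}

We consider deterministic Turing machines with tape alphabet $\{0,1\}$ and absorbing accepting and rejecting states. The \emph{status} of a machine is $1$ if it has accepted, $-1$ if it has rejected, and $0$ otherwise. The first lemma is a homogeneous form of the construction of \cite{KCG}.

\begin{lemma}\label{lem:tm}
For each machine there is a map $F:\R^5\to\R^5$ with the following properties. Each coordinate of $F$ is a difference of two maxima of finitely many rational linear forms. From an input of the machine one can compute in polynomial time a vector $z^0\in\Q^5$ whose orbit under $F$ is bounded, and such that the last coordinate of $F^t(z^0)$ is the status after $t$ steps.
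\end{lemma}

Equation \eqref{eq:two} contains only maxima and averages, so it cannot apply $F$ directly. It can apply $F$ to the \emph{differences} between the values of several states. The computation is started by a reward difference that vanishes outside one short interval of weights. For $0<\rho<1$, let
\[
B(x)=\max\{0,\min\{x-1,\ 1/\rho-x\}\}.
\]

\begin{lemma}\label{lem:sim}
Fix a machine. Given an input and a rational discount vector $(\beta_1,\beta_2)$ with $\rho=\beta_2/\beta_1<1$, one can construct in polynomial time a two-agent process that has this discount vector at every state and has the following property. There are states $s^+,s^-$ and a number $\kappa>0$ such that $V(s^+,x)=V(s^-,x)$ for $x\le1$, and
\[
V(s^+,x)-V(s^-,x)=2\kappa^tB(\rho^tx)\cdot(\text{status after $t$ steps})
\]
whenever $t\ge0$ and $1<\rho^tx\le1/\rho$.
\end{lemma}

\subsection{Optimal actions}

A state with the opposite ranking of patience feeds arbitrarily large weights into Lemma~\ref{lem:sim}.

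\begin{theorem}\label{thm:und}
Fix a set $\Delta$ that is not ordered. Given a $\Delta$-process, nonnegative weights and an action, it is undecidable whether the action is optimal at the initial state. Moreover, no algorithm returns some optimal initial action for every such process and weights.
\end{theorem}

Together with Theorem~\ref{thm:poly}, this completes the classification.

\begin{corollary}\label{cor:dich}
For every finite set $\Delta$ of rational discount vectors, recognizing optimal actions in $\Delta$-processes takes polynomial time if $\Delta$ is ordered, and is undecidable otherwise.
\end{corollary}

Without a reversal the simulation is finite, but it is exponentially long if the two discount factors are very close.

\begin{theorem}\label{thm:exp}
Consider two agents with state-independent discount factors that are part of the input. Deciding whether a given initial action is optimal for given weights is EXPTIME-complete. It is EXPTIME-hard already for $\beta_1=1/2$.
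\end{theorem}

\subsection{Achievability}

Theorem~\ref{thm:und} compares two values, neither of which is known explicitly. For achievability we need an explicit rational target, and we obtain one from the second example of Section~\ref{sec:ex}.

Let $\Sigma$ be a finite alphabet with three \emph{border symbols} $\mathsf o,\mathsf r,\mathsf c$, and let $\delta:\Sigma^2\to\Sigma\setminus\{\mathsf o,\mathsf r,\mathsf c\}$. Define an array by
\begin{equation}\label{eq:array}
\begin{gathered}
\gamma(0,0)=\mathsf o,\qquad\gamma(i,0)=\mathsf r,\qquad\gamma(0,j)=\mathsf c,\\
\gamma(i,j)=\delta\big(\gamma(i-1,j),\gamma(i,j-1)\big)\qquad(i,j\ge1).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:array}
There are $\Sigma$, $\delta$ and a nonempty set $Y\subset\Sigma$ such that, for every $n\ge0$, the $n$th Turing machine runs forever on the empty input if and only if $\gamma(2n+t,t)\in Y$ for all $t\ge1$.
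\end{lemma}

We store the cell $(i,j)$ in the weight $2^i3^j$. The planner justifies the symbol in a cell by naming the symbols in its two predecessors, and chance decides which of the two is checked. The value reaches the convex upper bound $x^{-3}$ only if every check succeeds.

\begin{theorem}\label{thm:achund}
There is a fixed two-agent process for which the set of achievable rational vectors is $\Pi^0_1$-complete, and hence undecidable. In this process, $\beta_1(s)=1/8$ at all states, $\beta_2(s)=3/4$ at one state, and $\beta_2(s)\in\{1/16,1/24\}$ at all others. Rewards depend only on the state. The problem remains undecidable if only deterministic policies are allowed.
\end{theorem}

The number of agents is optimal, since one agent gives an ordinary discounted problem. By Theorem~\ref{thm:ach}, the exceptional state cannot be dispensed with. Negative rewards are inessential in all our results: adding $K(1-\beta_i(s))$ to $r_i(s,a)$ raises $U_i$ by exactly $K$ under every policy.

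\section{Conclusion}

For every fixed finite set of discount vectors, exact planning takes polynomial time if the agents can be ranked by patience, and is impossible otherwise. Achievability is decidable under the same condition and is undecidable in general. The negative results concern exact answers, since truncating the horizon always approximates the value.

Two questions about achievability remain open. We have shown it to be undecidable for one set $\Delta$ with a reversal, not for every such set. And for ordered processes, our decision procedure comes with no bound on its running time.

\appendix
\section{Appendix: Proofs}\label{app}

\subsubsection*{Proof of Lemma \ref{lem:basic}}

(i) The policies form a countable product of simplices, which is compact. The payoff is a uniform limit of continuous finite-horizon payoffs, so $\mathcal U$ is compact. A lottery over two policies has the same payoff as the policy that chooses each action with its conditional probability, given the history, under that lottery. So $\mathcal U$ is convex. The criterion follows by separating $v$ from the closed convex set $\mathcal U-\R^k_+$.

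(ii) and (iii) Conditioning on the first action and transition gives \eqref{eq:bell}. Let $J$ be as in (iii), and let $L_J(h,a)\ge0$ be $J(h)$ minus the expression in braces. The function $J$ tends to zero uniformly as the length of the history grows. Hence, for every policy followed from $h$ onward, telescoping gives
\[
J(h)-\E\sum_t\ip{w\odot D(h_t)}{r(s_t,a_t)}=\E\sum_tL_J(h_t,a_t),
\]
where the sums run over $h$ and its continuations. The right side is nonnegative, and it vanishes exactly for the policies that almost surely use actions with $L_J=0$. Such policies exist, which proves (iii). Taking $J(h)=V(s,w\odot D(h))$ proves the rest of (ii).

(iv) By (i) and continuity in $w$, a vector $v$ is not achievable if and only if $\ip wv>V(s_0,w)$ for some rational $w\ge0$. Backward induction over a finite horizon computes $V(s_0,w)$ to any prescribed accuracy, so such a $w$ can be found by search.\hfill$\Box$

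\subsubsection*{Proof of Lemma \ref{lem:struct}}

We use induction on $k$, for all processes at once.

If $k=1$, then $V(h)=D_1(h)v(s)$, where $v$ solves the usual Bellman equation. It can be computed by linear programming \citep{Put}. Let $A^*(s)$ be the set of maximizers, and let $c$ be the least positive slack in this equation, or $1$ if there is none. No memory is needed.

Let $k\ge2$. Apply the induction hypothesis to agents $1,\dots,k-1$. Denote their value and loss by $V'$ and $L'$, and the resulting unfolding, action sets and constant by $M'$, $A'$ and $c'$. Next, solve the one-agent problem of agent $k$ in $M'$, with actions restricted to $A'$. Let $g(\hat s)$ be its value, $A''(\hat s)\subset A'(\hat s)$ its sets of optimal actions, and $c''$ its constant from the case $k=1$. Put
\[
C=1+\max|r_k|+2\max|g|,\qquad\tau=\min\Big\{\frac12,\frac{c'}{2C}\Big\},\qquad\theta(h)=\frac{D_k(h)}{D_{k-1}(h)}.
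\]
The ratio $\theta$ starts at $1$ and never increases. Call $h$ \emph{late} if $\theta(h)\le\tau$, and \emph{early} otherwise. Every extension of a late history is late.

\medskip\noindent\textbf{Step 1. Late histories.} For late $h$, set
\[
J(h)=V'(h)+D_k(h)\,g(\hat s(h)).
\]
Write $\hat s=\hat s(h)$. In the $k$-agent problem, the loss of $a$ computed with $J$ in place of $V$ is
\[
L'(h,a)+D_k(h)\Big[g(\hat s)-r_k(s,a)-\beta_k(s)\sum_{\hat s'}P(\hat s'|\hat s,a)g(\hat s')\Big].
\]
There are three cases.
\begin{itemize}
\item If $a\in A''(\hat s)$, both terms vanish.
\item If $a\in A'(\hat s)\setminus A''(\hat s)$, the loss is at least $c''D_k(h)$.
\item If $a\notin A'(\hat s)$, the loss is at least $c'D_{k-1}(h)-CD_k(h)\ge CD_k(h)$, because $\theta(h)\le c'/(2C)$.
\end{itemize}
By Lemma~\ref{lem:basic}(iii), $J=V$ on late histories. So the conclusion of the lemma holds there, with the sets $A''$ and the constant $\min\{c'',C\}$.

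\medskip\noindent\textbf{Step 2. Early histories.} Let $Z$ be the set of numbers greater than $\tau$ that are finite products of the ratios $\beta_k(s)/\beta_{k-1}(s)$. Each ratio is at most $1$, so $Z$ is finite. Let $M^\circ$ be the unfolding of $M'$ that also records $\theta(h)\in Z$ if $h$ is early, and records a symbol $*$ if $h$ is late.

We give $M^\circ$ only $k-1$ agents. All their rewards are unchanged, except that at an early state $(\hat s,\theta)$ agent $k-1$ receives
\[
r_{k-1}(s,a)+\theta\, r_k(s,a)
+\mathbf 1\Big\{\frac{\theta\beta_k(s)}{\beta_{k-1}(s)}\le\tau\Big\}\;\theta\,\beta_k(s)\sum_{\hat s'}P(\hat s'|\hat s,a)g(\hat s').
\]
The indicator equals one exactly when the next history is late.

Define $J^\circ=V$ on early histories and $J^\circ=V'$ on late ones. At a late history, the Bellman equation of $M^\circ$ for $J^\circ$ is the equation for $V'$. At an early history we have $D_k=\theta D_{k-1}$, so the second term above supplies agent $k$'s current reward. If the next history is late, the third term supplies the expected difference $V-V'=D_kg$ found in Step 1. Thus, at an early history, each action gives the same Bellman expression in $M^\circ$ with $J^\circ$ as in the original process with $V$.

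By Lemma~\ref{lem:basic}(iii), $J^\circ$ is the value of $M^\circ$. In particular, the losses in $M^\circ$ equal $L$ at early histories.

Apply the induction hypothesis to $M^\circ$, obtaining an unfolding, action sets $A^\circ$ and a constant $c^\circ$. This unfolding is also an unfolding of the original process, and its state determines $\hat s$ and whether the history is late. Take $A^*=A^\circ$ at early states and $A^*=A''$ at late ones. Since $D_{k-1}\ge D_k$, the conclusion holds with $c=\min\{c^\circ,c'',C\}$.

\medskip\noindent\textbf{Step 3. Running time.} Fix $\Delta$. By induction, $M'$, $A'$ and $c'$ are computed in polynomial time. One linear program gives $g$, $A''$ and $c''$. Hence $\log(1/\tau)$ is polynomially bounded.

If all ratios $\beta_k/\beta_{k-1}$ equal $1$, then $Z=\{1\}$. Otherwise, let $\bar\rho$ be the largest ratio below $1$ that occurs in $\Delta$. An element of $Z$ is a product of at most
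\[
N=\frac{\log(1/\tau)}{\log(1/\bar\rho)}
\]
ratios below $1$. So $|Z|\le(N+1)^{|\Delta|}$, and each element of $Z$ has polynomial bit length. Therefore $M^\circ$ is constructed in polynomial time.

The discount vectors of $M^\circ$ lie in the projection of $\Delta$ to the first $k-1$ coordinates, which is a fixed ordered set. So the second use of the induction hypothesis also takes polynomial time.\hfill$\Box$

\subsubsection*{Proof of Theorem \ref{thm:poly}}

Apply Lemma~\ref{lem:struct} to the rewards $w_ir_i$. The optimal initial actions are those in $A^*$ at the initial state. Choose one action from each set $A^*(\hat s)$. By Lemma~\ref{lem:basic}(ii), this defines an optimal policy. It is stationary on an unfolding of polynomial size, so each $U_i$ is obtained by solving a linear system of polynomial size.\hfill$\Box$

\subsubsection*{Proof of Theorem \ref{thm:ach}}

We first show that every extreme point $u$ of $\mathcal U$ is the payoff of a finite-memory policy. We use induction on the dimension of $\mathcal U$, for all ordered processes at once. In dimension zero, any deterministic stationary policy will do.

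In positive dimension, $u$ lies on the relative boundary of $\mathcal U$. So there is a vector $w\in\R^k$ such that $\ip w\cdot$ is not constant on $\mathcal U$ and is maximized at $u$. Apply Lemma~\ref{lem:struct} to the real rewards $w_ir_i$. Restrict the resulting unfolding to the actions in $A^*$, and equip it with the original rewards.

This is an ordered process with the original rational rewards. By Lemma~\ref{lem:basic}(ii), its payoff set is the face of $\mathcal U$ on which $\ip w\cdot$ is maximal. The face has smaller dimension, and $u$ is one of its extreme points. By induction, $u$ is the payoff of a finite-memory policy of the restricted unfolding. Combining the two automata gives a finite-memory policy of the original process.

The theorems of Minkowski and Carath\'eodory now give the first assertion.

To decide achievability of $v$, run two searches in parallel. The first enumerates the $(k+1)$-tuples of finite-memory policies. It computes their payoffs, which are rational, and checks by linear programming whether a convex combination dominates $v$. By the first assertion, it succeeds if and only if $v$ is achievable. The second is the search of Lemma~\ref{lem:basic}(iv), which succeeds if and only if $v$ is not achievable.\hfill$\Box$

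\subsubsection*{Proof of Lemma \ref{lem:tm}}

Encode an infinite binary sequence $b_1b_2\dots$ by $\sum_i(2b_i+1)4^{-i}$. The code lies in $I_0=[\frac14,\frac12]$ if $b_1=0$, and in $I_1=[\frac34,1]$ if $b_1=1$. Removing a first symbol $b$ is the map $y\mapsto4y-(2b+1)$, and prefixing $b$ is its inverse.

Encode a configuration by $p=(q,y,y')$. Here $q$ is the number of the control state, $y$ encodes the tape to the left of the head, and $y'$ encodes the rest of the tape, both read away from the head. An initial tape has finitely many nonzero symbols, so its code is rational and is computable in polynomial time.

The boxes $X=\{q\}\times I_b\times I_{b'}$ are compact and pairwise disjoint. On each box, the next configuration and its status are given by a rational affine map $T_X:\R^3\to\R^4$. Let $d_X(p)$ be the distance from $p$ to $X$ in the supremum norm. It is a maximum of finitely many rational affine functions. For a large integer $K$, define coordinatewise
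\[
f=\max_X\,(T_X-Kd_X)=\max_X\Big(T_X+K\sum_{X'\ne X}d_{X'}\Big)-K\sum_Xd_X .
\]
The boxes are bounded and at positive distance from one another. So, for $K$ large enough, $f=T_X$ on each box $X$. The second formula shows that each coordinate of $f$ is a difference of two maxima of affine functions.

Now write points of $\R^5$ as $z=(z_1,p,z_5)$. In each of these affine functions, multiply the constant term by $z_1$. Use the resulting functions as the last four coordinates of $F$, and let the first coordinate be $z_1$. Then $F(1,p,z_5)=(1,f(p))$. Take $z^0$ to consist of $1$, the initial configuration and its status.\hfill$\Box$

\subsubsection*{Proof of Lemma \ref{lem:sim}}

Take $F$ and $z^0$ from Lemma~\ref{lem:tm}. Note that $F(\alpha z)=\alpha F(z)$ for $\alpha\ge0$. Let $\mathcal E=\{0,\pm e_1,\dots,\pm e_5\}\subset\R^5$, where the $e_j$ are the unit vectors.

\medskip\noindent\textbf{Step 1. Convex offsets.} Write $F_j=G_j-H_j$, where $G_j$ and $H_j$ are maxima of linear forms, and put
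\[
\Gamma=\sum_j(G_j+H_j).
\]
For each $e\in\mathcal E$, the function $\Gamma+\ip eF$ is a nonnegative combination of the $G_j$ and $H_j$. So it is a maximum of finitely many linear forms $\ip\lambda\cdot$. Let $\Lambda\ge1$ be an integer that bounds $\|\lambda\|_1$ for all these forms, and set $\kappa=\beta_1/\Lambda<1$.

Similarly, $B=B^+-B^-$, where
\[
B^+(x)=(x-1)_++(x-1/\rho)_+,\qquad B^-(x)=(2x-1-1/\rho)_+ .
\]
Put $R=\|z^0\|_\infty(B^++B^-)$. For each $e\in\mathcal E$, the function $R+\ip e{z^0}B$ is a nonnegative combination of $B^+$ and $B^-$. So it is a maximum of at most four affine functions of $x$.

\medskip\noindent\textbf{Step 2. The process.} There is one state $[e]$ for each $e\in\mathcal E$. An action at $[e]$ is a pair consisting of
\begin{itemize}
\item an affine piece $r_1+r_2x$ of $R+\ip e{z^0}B$, and
\item a linear piece $\ip\lambda\cdot$ of $\Gamma+\ip eF$.
\end{itemize}
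The action pays $(r_1,r_2)$. It leads to $[\operatorname{sign}(\lambda_j)e_j]$ with probability $|\lambda_j|/\Lambda$ for each $j$ with $\lambda_j\ne0$, and to $[0]$ with the remaining probability. The machine is fixed, so the construction takes polynomial time.

\medskip\noindent\textbf{Step 3. The value.} Define $z(x)\in\R^5$ and $m(x)\in\R$ to be zero for $x\le1$, and for $x>1$ by
\begin{equation}\label{eq:rec}
\begin{aligned}
z(x)&=\kappa F(z(\rho x))+B(x)z^0,\\
m(x)&=\beta_1m(\rho x)+\kappa\Gamma(z(\rho x))+R(x).
\end{aligned}
\end{equation}
These equations also hold for $x\le1$, where $B=R=0$. Since $B$ vanishes outside $(1,1/\rho)$, homogeneity of $F$ gives
\begin{equation}\label{eq:z}
z(x)=\kappa^tB(\rho^tx)F^t(z^0)\qquad\text{if }t\ge0\text{ and }1<\rho^tx\le1/\rho .
\end{equation}
Thus $z$ is bounded. Iterating the second line of \eqref{eq:rec} then shows that $|m(x)|$ is at most a multiple of $1+x$.

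Let $J([e],x)=m(x)+\ip e{z(x)}$. With $J$ in place of $V$, the action $(r_1,r_2,\lambda)$ contributes
\[
r_1+r_2x+\beta_1m(\rho x)+\kappa\ip\lambda{z(\rho x)}
\]
to the right side of \eqref{eq:two}. The two components of the action are chosen independently, so the maximum over actions is
\[
R(x)+\ip e{z^0}B(x)+\beta_1m(\rho x)+\kappa\Gamma(z(\rho x))+\kappa\ip e{F(z(\rho x))}.
\]
By \eqref{eq:rec}, this equals $J([e],x)$. Hence $J=V$. With $s^\pm=[\pm e_5]$, we obtain $V(s^+,x)-V(s^-,x)=2z_5(x)$, and \eqref{eq:z} completes the proof.\hfill$\Box$

\subsubsection*{Proof of Theorem \ref{thm:und}}

Renumber the agents so that $\Delta$ contains vectors $\beta,\beta'$ with
\[
\rho=\beta_2/\beta_1<1<\eta=\beta'_2/\beta'_1 .
\]
All other agents receive zero rewards and can be ignored.

Fix a universal machine whose sets of accepted and of rejected inputs are recursively inseparable. Given an input, build the process of Lemma~\ref{lem:sim} with discount vector $\beta$. Add three states $s_0,u^+,u^-$ with discount vector $\beta'$ and zero rewards. At $s_0$ there are two actions, $+$ and $-$, which lead to $u^+$ and $u^-$ respectively. At $u^\pm$ there is one action, which leads to $u^\pm$ or $s^\pm$ with probability $1/2$ each.

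Use the weights $(1,x_0)$ with $x_0=(1+1/\rho)/2$. Since $1<x_0<1/\rho$, we have $x_0\notin\rho^{\Z}$. Put $x_n=\eta^{n+1}x_0$ for $n\ge1$. Iterating \eqref{eq:two} shows that the advantage of action $+$ over action $-$ is
\begin{equation}\label{eq:adv}
\beta'_1\sum_{n\ge1}\Big(\frac{\beta'_1}2\Big)^n\big[V(s^+,x_n)-V(s^-,x_n)\big].
\end{equation}
The remainder of the iteration tends to zero because $V$ grows at most linearly and $\beta'_1\eta=\beta'_2<1$.

Let $t_n$ be the integer with $1<\rho^{t_n}x_n\le1/\rho$. Then $t_n\to\infty$, and $B(\rho^{t_n}x_n)>0$ unless $x_n\in\rho^\Z$. Two consecutive terms $x_n,x_{n+1}$ cannot both lie in $\rho^\Z$, for then $\eta$, and hence $x_0$, would lie in $\rho^\Z$. So $B(\rho^{t_n}x_n)>0$ for infinitely many $n$.

The status is zero until the machine halts and is constant afterwards. By Lemma~\ref{lem:sim}, the sum \eqref{eq:adv} is therefore positive if the machine accepts, negative if it rejects, and zero if it runs forever.

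Thus action $-$ is optimal if and only if the machine does not accept, which is undecidable. An algorithm that always returned an optimal action would return $+$ on accepted inputs and $-$ on rejected ones. This contradicts inseparability.\hfill$\Box$

\subsubsection*{Proof of Theorem \ref{thm:exp}}

\textbf{Upper bound.} Number the agents so that $\rho=\beta_2/\beta_1\le1$, and run the construction of Lemma~\ref{lem:struct} with $k=2$. The numbers $c'$, $g$ and $\tau$ have polynomial bit length. If $\rho=1$, then $Z=\{1\}$. Otherwise $Z$ consists of at most $1+\log(1/\tau)/(1-\rho)$ powers of $\rho$. In both cases $M^\circ$ is a one-agent process of at most exponential size, and it is solved by linear programming.

\medskip\noindent\textbf{Lower bound.} Fix a machine that decides an EXPTIME-complete language. Given an input, choose $b\ge2$, polynomial in its length, such that the machine halts within $2^{b-1}-1$ steps. Let $\rho=1-2^{-b}$ and $(\beta_1,\beta_2)=(1/2,\rho/2)$.

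Build the process of Lemma~\ref{lem:sim}. Add an initial state with the same discount vector and zero rewards, whose two actions $+$ and $-$ lead to $s^+$ and $s^-$. With weights $(1,2/\rho)$, the advantage of $+$ over $-$ is $\frac12[V(s^+,2)-V(s^-,2)]$.

Let $t\ge0$ satisfy $1<2\rho^t\le1/\rho$. Bernoulli's inequality gives
\[
1-(t+1)2^{-b}\le\rho^{t+1}\le\tfrac12,
\]
so $t\ge2^{b-1}-1$ and the machine has halted after $t$ steps. Moreover, $2\rho^{t+1}\ne1$, because $2^b-1$ is odd and greater than $1$. Hence $B(2\rho^t)>0$. By Lemma~\ref{lem:sim}, action $+$ is optimal if and only if the machine accepts.\hfill$\Box$

\subsubsection*{Proof of Lemma \ref{lem:array}}

Consider a Turing machine, with any finite tape alphabet, that starts on a blank tape and simulates all machines in parallel. When the $n$th machine halts, it puts a permanent mark on tape cell $n$, on a separate track.

Its computation is the evolution $\xi(T,p)$, for times $T\ge0$ and positions $p\in\Z$, of a cellular automaton of radius one. The automaton has a quiescent symbol $\square$. At time $0$, position $0$ holds a start symbol and all other positions hold $\square$. Hence $\xi(T,p)=\square$ for $|p|>T$.

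Let $\Sigma$ consist of the three border symbols, the symbols of the automaton, and the ordered pairs of symbols of the automaton. We arrange that, for $i,j\ge1$,
\[
\gamma(i,j)=
\begin{cases}
\xi\big(\frac{i+j}2-1,\frac{i-j}2\big)&\text{if $i+j$ is even},\\[2pt]
\big(\gamma(i-1,j),\gamma(i,j-1)\big)&\text{if $i+j$ is odd},
\end{cases}
\]
where a border symbol is read as $\square$ in the second line.

This array obeys a rule of the form \eqref{eq:array}. The arguments $(\mathsf c,\mathsf r)$ occur only at $(1,1)$, where $\delta$ returns the start symbol. At every other cell with $i,j\ge1$, at least one argument is not a border symbol, and its type determines the parity of $i+j$. In the odd case, $\delta$ forms the pair. In the even case, read a border symbol as $(\square,\square)$. The two pairs then list the three neighbouring symbols at the previous time, and $\delta$ applies the rule of the automaton.

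Let $Y$ be the set of automaton symbols that carry no mark. We have $\gamma(2n+t,t)=\xi(n+t-1,n)$ for $t\ge1$, and $\xi(T,n)=\square$ for $T<n$. So all these symbols lie in $Y$ if and only if cell $n$ is never marked.\hfill$\Box$

\subsubsection*{Proof of Theorem \ref{thm:achund}}

Take $\Sigma$, $\delta$ and $Y$ from Lemma~\ref{lem:array}.

\medskip\noindent\textbf{Step 1. The process.} The states are $\bot$, $\top$, the initial state $u$, and the \emph{working states} $(\sigma,d)$ with $\sigma\in\Sigma$ and $d\in\{2,3\}$. We set $\beta_1=1/8$ everywhere, and
\[
\beta_2(u)=\tfrac34,\qquad\beta_2(\sigma,d)=\tfrac1{8d},\qquad\beta_2(\top)=\beta_2(\bot)=\tfrac1{16}.
\]
The state $\top$ pays $(4,-3)$ and leads to $\bot$, which is absorbing. All other rewards are zero.

Each symbol has a list of \emph{rules}, and each rule is a set of one or two states:
\begin{itemize}
\item $\mathsf o$ has the rule $\{\top\}$;
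\item $\mathsf r$ has the rules $\{(\mathsf o,2)\}$ and $\{(\mathsf r,2)\}$;
\item $\mathsf c$ has the rules $\{(\mathsf o,3)\}$ and $\{(\mathsf c,3)\}$;
\item any other $\sigma$ has the rule $\{(\sigma',2),(\sigma'',3)\}$ for each pair with $\delta(\sigma',\sigma'')=\sigma$.
\end{itemize}
At $(\sigma,d)$, the planner either moves to $\bot$ or chooses a rule of $\sigma$. In the latter case, the next state is uniform on the rule with probability $8/d^3$, and is $\bot$ otherwise. At $u$, the planner chooses some $\sigma\in Y$, and the next state is $u$ or $(\sigma,2)$ with probability $1/2$ each.

Equation \eqref{eq:two} gives $V(\bot,x)=0$, $V(\top,x)=4-3x$, and
\begin{align}
V((\sigma,d),x)&=d^{-3}\max\Big\{0,\ \max_{\text{rules }\mathcal R\text{ of }\sigma}\ \frac1{|\mathcal R|}\sum_{s\in\mathcal R}V(s,x/d)\Big\},\label{eq:work}\\
V(u,x)&=\tfrac1{16}V(u,6x)+\tfrac1{16}\max_{\sigma\in Y}V((\sigma,2),6x).\label{eq:u}
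\end{align}

\medskip\noindent\textbf{Step 2. Values of the working states.} Say that $\top$ is \emph{true at $x$} if $x=1$. Say that $(\sigma,d)$ is \emph{true at $x$} if $x/d=2^i3^j$ for some integers $i,j\ge0$ with $\gamma(i,j)=\sigma$. By unique factorization and \eqref{eq:array},
\begin{equation}\label{eq:truth}
(\sigma,d)\text{ is true at }x\iff\text{all states in some rule of $\sigma$ are true at }x/d .
\end{equation}
For a symbol outside the border, this uses the following fact: if $y/2$ and $y/3$ are both products of nonnegative powers of 2 and 3, then $y=2^i3^j$ with $i,j\ge1$.

We claim that, for $s=\top$ and for every working state $s$,
\begin{equation}\label{eq:claim}
V(s,x)\le x^{-3},\quad\text{with equality if and only if $s$ is true at }x.
\end{equation}
For $\top$ this holds because $4-3x$ is the tangent at $1$ to the strictly convex function $x^{-3}$.

The recursion \eqref{eq:work} preserves the upper bound $x^{-3}$. So the bound holds for the finite-horizon values, by induction from the zero function, and hence for $V$.

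It remains to determine when equality holds at a working state. A reward is collected at most once, so $V(s,x)\le4$. For $x\le1/2$, equality therefore fails, and no state is true. For larger $x$, the bound and \eqref{eq:work} show that equality holds at $((\sigma,d),x)$ if and only if it holds at $x/d$ for all states in some rule of $\sigma$. By \eqref{eq:truth}, induction on $\lceil\log_2x\rceil$ proves \eqref{eq:claim}.

\medskip\noindent\textbf{Step 3. The value of the initial state.} Since $V$ grows at most linearly, iterating \eqref{eq:u} gives
\[
V(u,x)=\sum_{t\ge1}16^{-t}\max_{\sigma\in Y}V((\sigma,2),6^tx)\le\sum_{t\ge1}3456^{-t}x^{-3}=\frac{x^{-3}}{3455}=:\varphi(x).
\]
Let $x_n=2\cdot4^n$, so that $6^tx_n/2=2^{2n+t}3^t$. By \eqref{eq:claim}, $V(u,x_n)=\varphi(x_n)$ if and only if $\gamma(2n+t,t)\in Y$ for all $t\ge1$. By Lemma~\ref{lem:array}, this holds if and only if the $n$th machine runs forever.

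\medskip\noindent\textbf{Step 4. The targets.} Let
\[
v^n=\frac1{3455}\big(4x_n^{-3},\,-3x_n^{-4}\big).
\]
Then $y\mapsto v^n_1+yv^n_2$ is the tangent to $\varphi$ at $x_n$. If $v^n$ is achievable, then $V(u,x_n)\ge\varphi(x_n)$, so equality holds.

Conversely, suppose that $V(u,x_n)=\varphi(x_n)$. Let $(U_1,U_2)$ be the payoff of a deterministic policy that is optimal for the weights $(1,x_n)$. Then
\[
U_1+yU_2\le V(u,y)\le\varphi(y)\qquad\text{for all }y>0,
\]
with equality at $y=x_n$. This line must be the tangent, so $(U_1,U_2)=v^n$.

Hence $v^n$ is achievable if and only if the $n$th machine runs forever, and in that case a deterministic policy achieves it. This proves $\Pi^0_1$-hardness for both classes of policies. Membership in $\Pi^0_1$ for general policies is Lemma~\ref{lem:basic}(iv).\hfill$\Box$

\end{document}
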